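\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{propos}{Proposition}[section]
\newtheorem{lemma}[propos]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[propos]{Remark}

\begin{document}

\title{A short proof that Dugas's algebras are not silting connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dugas's theorem that, for a certain family of finite-dimensional algebras, the powers of a spherical twist carry the regular module into pairwise distinct classes under iterated silting mutation. Neither the twisted complexes nor their homology need be computed: each one maps nontrivially to just one of two modules that are exchanged by an algebra automorphism. The same test separates the induced tilting complexes over the trivial extensions, a point that Dugas left open.
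\end{abstract}

\maketitle

\section{Introduction}

Silting mutation was introduced by Aihara and Iyama \cite{AI} as a way of exchanging an arbitrary direct summand of a silting object. For a finite-dimensional algebra $A$, they asked when any two silting objects in $K^b(\proj A)$ are linked by a sequence of mutations. They proved that this is so for local, hereditary and canonical algebras, where irreducible mutations already suffice, and they knew of no algebra for which it fails once reducible mutations are allowed.

Such algebras were found by Dugas \cite{Du}. For each even $n \geq 4$ he gave an algebra $A$ with $n$ simple modules, and a spherical $A$-module $E$ with twist functor $\Phi_E$, such that no two of the tilting complexes $\Phi_E^m(A)$ are linked by mutation. He shows that everything linked to $A$ is invariant under an involution $\alpha$. He then determines the homology of $\Phi_E^m(A)$, by two inductions on $m$, and finds that it is not invariant. The same algebras were later shown by Chang, Haiden and Schroll \cite{CHS} to have infinitely many braid group orbits of full exceptional sequences, and Nakago and Takahashi \cite{NT} gave an algebraic proof of that result. For $n=4$, the latter authors realize the mutations of exceptional sequences by twists along a chain of $1$-spherical objects, and draw a contradiction from the fact that $\Phi_E$ shifts $E$ while fixing $\alpha E$.

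In this note we combine that last fact with Dugas's involution to obtain a shorter proof of his theorem (Proposition~\ref{prop:Main}). A complex $M$ linked to $A$ is $\alpha$-invariant, so it satisfies $\Hom(M,E) \cong \Hom(M,\alpha E)$. For $M = \Phi_E^m(A)$ with $m \neq 0$, moving the twist to the second variable shows at once that the first space is zero and the second is not. This replaces both inductions of \cite[\S 3]{Du}. The two remaining steps, whose statements are essentially Dugas's, are also shortened. Invariance is read off from the Grothendieck group, without minimal approximations, and all the required properties of $E$ are read off from one complex, without describing the injective modules. We quote only the foundational results of \cite{AI} recalled in Section 2, and the theorem of Seidel and Thomas \cite{SeTh} that is needed to state the result. The Appendix, on trivial extensions, is not used in the proof.

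\section{Silting Mutation}

In this section we recall what we need about mutation and show that it preserves certain symmetries. Throughout, $k$ is an arbitrary field, algebras are finite-dimensional over $k$, modules are finitely generated right modules unless stated otherwise, and auto-equivalences are $k$-linear triangle functors. Subcategories are full and closed under isomorphisms, finite direct sums and summands.

Let $\T = K^b(\proj A)$ for an algebra $A$. An object $M$, or the subcategory $\M = \add M$, is {\bf silting} if $\Hom(M,M[i]) = 0$ for all $i>0$ and $M$ generates $\T$ as a thick subcategory. For a subcategory $\D \subseteq \M$, the {\bf left mutation} $\mu^+(\M;\D)$ is the additive closure of $\D$ and the cones of left $\D$-approximations of the objects of $\M$. The {\bf right mutation} $\mu^-(\M;\D)$ is defined dually. Both are again silting, and left and right mutation at $\D$ are inverse to each other \cite[\S 2]{AI}. Moreover, the indecomposable objects of any silting subcategory, taken up to isomorphism, form a basis of the Grothendieck group $K_0(\T)$ \cite[Theorem 2.27]{AI}.

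We call silting objects $M$ and $N$ {\bf connected} if a finite sequence of left and right mutations, at arbitrary subcategories, leads from $\add M$ to $\add N$. Equivalently, they lie in the same component of the {\bf extended silting quiver}, which has the silting subcategories as vertices and all left mutations as arrows. Any auto-equivalence $G$ of $\T$ preserves approximations and cones, so that
\begin{equation}\label{eq:Commute}
G\mu^{\pm}(\M;\D) = \mu^{\pm}(G\M;G\D).
\end{equation}
In particular, $G$ takes connected objects to connected objects.

The following is a variant of \cite[Proposition 2.1]{Du}. For similar reasoning about the Nakayama functor of a weakly symmetric algebra, see \cite[\S 3]{AD}.

\begin{lemma}\label{lem:Invariance}
Let $\alpha$ be an auto-equivalence of $\T$ that fixes each indecomposable projective $A$-module up to isomorphism. Then $\alpha M \cong M$ for every silting object $M$ connected to $A$.
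\end{lemma}

\begin{proof}
Suppose that $\M$ is silting and $\alpha \M = \M$. Then $\alpha$ permutes the indecomposable objects of $\M$. These have distinct classes in $K_0(\T)$, on which $\alpha$ acts trivially, so $\alpha$ fixes every object of $\M$ up to isomorphism. Hence $\alpha\D = \D$ for all $\D \subseteq \M$, and by \eqref{eq:Commute} every mutation $\M'$ of $\M$ again satisfies $\alpha\M' = \M'$. Now start from $\M = \add A$ and iterate.
\end{proof}

\section{Spherical modules}

In this section we deduce a criterion for the powers of a spherical twist to reach distinct components. Let $A$ have finite global dimension. We identify $K^b(\proj A)$ with the bounded derived category $D^b(A)$, whose Serre functor is $S = -\otimes^{\mathbb{L}}_A DA$, where $D = \Hom_k(-,k)$. For $d \geq 1$, a module $E$ is $d$-{\bf spherical} if $S(E) \cong E[d]$ and $\Ext^i_A(E,E)$ is one-dimensional for $i = 0,d$ and zero otherwise. By \cite[Proposition 2.10]{SeTh}, there is then an auto-equivalence $\Phi_E$ of $D^b(A)$, the {\bf spherical twist}, with a distinguished triangle
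$$\bigoplus_{i \in \Z} \Hom(E[i],X) \otimes_k E[i] \xrightarrow{\ ev\ } X \longrightarrow \Phi_E(X) \longrightarrow$$
for each object $X$. Thus every $\Phi_E^m(A)$ is a tilting complex. If $X$ is a module with $\Ext^*_A(E,X) = 0$, the first term of the triangle vanishes, and $\Phi_E(X) \cong X$. If $X = E$, the evaluation map is a split epimorphism $E \oplus E[-d] \to E$, and $\Phi_E(E) \cong E[1-d]$.

\begin{propos}\label{prop:Criterion}
Let $\alpha$ be the auto-equivalence induced by an automorphism of $A$ that fixes each member of a complete set of primitive orthogonal idempotents. Let $E$ be a $d$-spherical module with $d \geq 2$ and $\Ext^*_A(E,\alpha E) = 0$. Then $\Phi_E^j(A)$ and $\Phi_E^m(A)$ are not connected for any integers $j \neq m$.
\end{propos}

\begin{proof}
After applying $\Phi_E^{-j}$ we may assume that $j = 0$ and $m \neq 0$. Put $M = \Phi_E^m(A)$. Since
\begin{equation}\label{eq:Shift}
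\Phi_E^{-m}(E) \cong E[m(d-1)] \qquad \mbox{and} \qquad \Phi_E^{-m}(\alpha E) \cong \alpha E,
\end{equation}
we have
$$\Hom(M,E) \cong \Hom(A,E[m(d-1)]) = 0, \qquad \Hom(M,\alpha E) \cong \Hom(A,\alpha E) \neq 0.$$
The first space is isomorphic to $\Hom(\alpha M,\alpha E)$, so $\alpha M \ncong M$. By Lemma~\ref{lem:Invariance}, $M$ is not connected to $A$.
\end{proof}

\section{Examples}

It remains to check that the criterion applies to Dugas's algebras. Fix an even integer $n \geq 2$, and let $A = A_n$ be given by the quiver
$$\xymatrix{1 \ar@<0.5ex>[r]^x \ar@<-0.5ex>[r]_y & 2 \ar@<0.5ex>[r]^x \ar@<-0.5ex>[r]_y & \cdots \ar@<0.5ex>[r]^x \ar@<-0.5ex>[r]_y & n}$$
with relations $x^2 = y^2 = 0$. Paths are composed from left to right, and $e_i$ is the trivial path at $i$. The paths in which $x$ and $y$ alternate, including the trivial ones, form a basis of $A$. The global dimension is finite because the quiver has no oriented cycles. Let $\epsilon$ be the automorphism of $A$ that fixes each $e_i$ and exchanges $x$ with $y$, let $\alpha$ be the induced auto-equivalence, and put
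$$E = e_1A/e_1yA, \qquad \mbox{so that} \qquad \alpha E \cong e_1A/e_1xA.$$
We first reprove \cite[Proposition 4.1(1)]{Du}, in the form that we need.

\begin{lemma}\label{lem:Spherical}
The module $E$ is $(n-1)$-spherical, and $\Ext_A^*(E,\alpha E) = 0$.
\end{lemma}

\begin{proof}
For $i \geq 2$, left multiplication by $y$ kills the basis paths of $e_iA$ that begin with $y$, and maps the others bijectively to the basis paths of $e_{i-1}A$ that begin with $y$. Hence
$$P = \bigl(e_nA \xrightarrow{y\cdot} \cdots \xrightarrow{y\cdot} e_2A \xrightarrow{y\cdot} e_1A\bigr)$$
is a projective resolution of $E$. For any module $X$, therefore, $\Ext^*_A(E,X)$ is the homology of
\begin{equation}\label{eq:Complex}
\Hom_A(P,X) = \bigl(Xe_1 \xrightarrow{\cdot y} Xe_2 \xrightarrow{\cdot y} \cdots \xrightarrow{\cdot y} Xe_n\bigr),
\end{equation}
which occupies degrees $0,\ldots,n-1$.

Let $w = xyx\cdots x$ be the alternating path from $1$ to $n$ that begins with $x$. It also ends with $x$, because $n$ is even. The initial subpaths of $w$ form a basis of $E$, so for $X = E$ and $X = \alpha E$ the complex \eqref{eq:Complex} is
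$$k \xrightarrow{0} k \xrightarrow{1} k \xrightarrow{0} \cdots \xrightarrow{0} k \qquad \mbox{and} \qquad k \xrightarrow{1} k \xrightarrow{0} k \xrightarrow{1} \cdots \xrightarrow{1} k,$$
respectively. The first has homology $k$ at its two ends and none elsewhere, and the second is exact.

For $X = A$, the complex \eqref{eq:Complex} is the mirror image of $P$. It thus resolves the left module $L = Ae_n/Aye_n$, which has the terminal subpaths of $w$ as a basis. Pair $u \in E$ with $v \in L$ by taking the coefficient of $w$ in $uv$. This is well defined since $w$ neither begins nor ends with $y$. The pairing is $A$-balanced and makes our two bases dual, so $DL \cong E$. Consequently
\[ S(E) \cong P \otimes_A DA \cong D\Hom_A(P,A) \cong (DL)[n-1] \cong E[n-1]. \qedhere \]
\end{proof}

We can now conclude with the main result of \cite{Du}, which is Proposition 4.4 there.

\begin{propos}\label{prop:Main}
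Let $A = A_n$ with $n \geq 4$ even. Then no two of the tilting complexes $\Phi_E^m(A)$, $m \in \Z$, are connected by iterated silting mutation, irreducible or not. Hence there are infinitely many components in the extended silting quiver of $K^b(\proj A)$.
\end{propos}

\begin{proof}
By Lemma~\ref{lem:Spherical}, Proposition~\ref{prop:Criterion} applies with $d = n-1 \geq 3$.
\end{proof}

\begin{rmk}
The hypothesis $n \geq 4$ serves only to make the shift in \eqref{eq:Shift} nonzero. It cannot be dropped, since $A_2$ is hereditary and hence silting connected \cite[Theorem 1.2]{AI}.
\end{rmk}

\section{Appendix: Trivial extensions}

Keep $A = A_n$ with $n \geq 4$ even, and let $B = T(A) = A \ltimes DA$ be its trivial extension. Represent $\Phi_E^m(A)$ by a bounded complex of projectives and put $F_m = \Phi_E^m(A) \otimes_A B$. Dugas observes that $F_m$ is not connected to $B$ for $m \neq 0$. He leaves open whether the $F_m$ lie in pairwise distinct components, the obstacle being that he does not know whether the corresponding auto-equivalences are the powers of a single one \cite[\S 4]{Du}. Our argument avoids this obstacle, because it only asks what an auto-equivalence does to $E$ and $\alpha E$.

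We use two theorems of Rickard. First, if $M$ is a tilting complex over $A$ with endomorphism algebra $C$, then $M \otimes_A B$ is a tilting complex over $B$ with endomorphism algebra $T(C)$, where the subalgebra $C$ acts through the first factor \cite[Theorem 3.1 and its proof]{DCSE}. Second, a tilting complex $F$ over $B$ gives an equivalence $G : D^b(B) \to D^b(\Endo F)$, restricting to perfect complexes, such that $G(F) \cong \Endo F$ and $H^i(G(Y)) \cong \Hom(F,Y[i])$ as right modules over $\Endo F$ \cite{MTDC}.

\begin{propos}
For $j \neq m$, the tilting complexes $F_j$ and $F_m$ are not connected in $K^b(\proj B)$.
\end{propos}

\begin{proof}
Regard $A$-modules as $B$-modules through the projection $B \to A$. The involution $\epsilon$ extends to $B$ by $(a,f) \mapsto (\epsilon(a), f \circ \epsilon)$, and the induced auto-equivalence agrees with $\alpha$ on $A$-modules, so we denote it by $\alpha$ too. For each integer $l$, identify $\Endo(\Phi_E^l(A))$ with $A$ by means of $\Phi_E^l$. For an $A$-module $X$, adjunction then gives isomorphisms of $A$-modules
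\begin{equation}\label{eq:Adjunction}
\Hom_{D^b(B)}(F_l,X[i]) \cong \Hom_{D^b(A)}(\Phi_E^l(A),X[i]) \cong H^i(\Phi_E^{-l}(X)).
\end{equation}

Since $\Endo F_j \cong B$, the complex $F_j$ gives an auto-equivalence $G$ of $D^b(B)$ with $G(F_j) \cong B$. By \eqref{eq:Shift} and \eqref{eq:Adjunction}, the objects $G(E)[-j(n-2)]$ and $G(\alpha E)$ are isomorphic to $B$-modules whose restrictions to $A$ are $E$ and $\alpha E$, respectively. Now $E \otimes_A DA = H^0(S(E)) = 0$ by Lemma~\ref{lem:Spherical}, and $\alpha E \otimes_A DA = 0$ by symmetry. So the ideal $DA$ annihilates both of these $B$-modules, and
$$G(E) \cong E[j(n-2)], \qquad G(\alpha E) \cong \alpha E.$$
Put $N = G(F_m)$. Using \eqref{eq:Shift} and \eqref{eq:Adjunction} once more, we find
\begin{align*}
\Hom(N,E) &\cong \Hom(F_m,E[-j(n-2)]) \cong H^0(E[(m-j)(n-2)]) = 0, \\
\Hom(N,\alpha E) &\cong \Hom(F_m,\alpha E) \cong \alpha E \neq 0.
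\end{align*}
Thus $\alpha N \ncong N$. By Lemma~\ref{lem:Invariance}, applied to the algebra $B$, the object $G(F_m)$ is not connected to $B \cong G(F_j)$. Hence $F_m$ is not connected to $F_j$.
\end{proof}

\end{document}
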